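\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Pro}{\mathbf{Pro}}
\DeclareMathOperator{\Ind}{\mathbf{Ind}}
\DeclareMathOperator{\colim}{\mathsf{colim}}
\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\NN}{\mathbb{N}}
\newcounter{steps}
\newcommand{\step}[1]{\refstepcounter{steps}\subsection*{Step~\thesteps. #1}}

\title{On the hypotheses needed for stability of exactness properties under the pro-completion}
\author{Claude}
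\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the theorem of Jacqmin and Janelidze on stability of exactness properties under the pro-completion. The category needs only pullbacks, and the premise of the property needs only to be finite relative to its parameters. We prove that both conditions are optimal. In particular, Johnstone's question, whether limits can be dispensed with altogether, has a negative answer. For regular categories, the premise may also involve subobjects. We then settle the five cases which Jacqmin and Janelidze list as open: being regular protomodular is stable, while being Mal'tsev, protomodular, strongly protomodular or Gumm is not.
\end{abstract}

\section*{Introduction}

The pro-completion $\y\colon\CC\to\Pro(\CC)$ of a small category adjoins cofiltered limits to it freely. It retains many properties of $\CC$, such as regularity~\cite{Barr}, additivity and abelianness~\cite{DS2}. Jacqmin and Janelidze~\cite{JJ} derived these results, and many others, from a single theorem. They describe an exactness property by two inclusions of finite sketches
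$$\X\xrightarrow{\ \alpha\ }\A\xrightarrow{\ \beta\ }\B.$$
The property says that every $\A$-structure with a prescribed restriction to $\X$ extends to a $\B$-structure. Thus $\X$ carries the parameters, $\alpha$ is the premise and $\beta$ is the conclusion. Their theorem transfers a functorial choice of extensions from $\CC$ to $\Pro(\CC)$ under two hypotheses: $\CC$ is finitely complete, and $\A$ is a finite category subject to no further conditions than those of $\X$. In \cite[\S6.6]{JJ} they record Johnstone's question whether the first hypothesis can be removed. They also name five properties whose stability they could not decide.

In this paper we weaken both hypotheses and determine how far this can go.
\begin{itemize}
\item Finite limits can be replaced by pullbacks (Theorem~\ref{main}). Up to the splitting of idempotents, a class of finite limits suffices if and only if it generates pullbacks (Theorem~\ref{limits}).
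\item The category presented by $\A$ may be infinite, provided that only finitely many of its morphisms fail to factor through an object of $\X$. For unconditional premises this is also necessary (Theorem~\ref{index}).
\item The premise may go on to introduce limits, colimits and factorizations through new objects. When $\CC$ is regular, these new objects may be required to be subobjects.
\item Of the five undecided properties, exactly one is stable (Theorem~\ref{five}).
\end{itemize}

As in~\cite{JJ}, the proof rests on a `uniformity lemma', which presents a diagram in $\Pro(\CC)$ as a cofiltered limit of diagrams in $\CC$. For diagrams of finite shape this is classical in two cases: when $\CC$ is finitely complete (see~\cite{DS,Henry}), and when the shape has no non-identity endomorphisms~\cite{AGV,Meyer}. Henry~\cite{Henry} showed that in each case the condition on the shape is necessary, thereby refuting a more general statement of Makkai. Positselski~\cite{Pos} weakened the completeness assumption for the analogous completions at uncountable regular cardinals, by a method which excludes the case considered here. Our version requires only pullbacks and works relative to $\X$. Our use of pullbacks is in the spirit of Par\'e's work~\cite{Pare}.

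A failure of the uniformity lemma does not by itself provide an unstable exactness property, so the necessity statements need separate arguments. Those for Theorems~\ref{nolimits} and~\ref{limits} start from a category constructed by Henry. Theorem~\ref{nolimits}, which treats arbitrary categories, is a short consequence of his construction and of the classical lemma.

\section{Exactness sequents and their premises}

\subsection{Sketches and sequents}

We use the language of~\cite[\S1]{JJ}. A \emph{sketch} is a finite graph with a set of \emph{commutativity conditions} (pairs of parallel paths) and a set of \emph{convergence conditions} (finite cones and cocones). An \emph{$\A$-structure} in a category $\CC$ is a graph morphism $\A\to\CC$ which turns these conditions into equalities, limits and colimits. With natural transformations, these structures form a category $\A\CC$.

Let $\alpha\colon\X\to\A$ and $\beta\colon\A\to\B$ be subsketch inclusions, and let $F\in\X\CC$. We write $\A^\alpha_F\CC$ for the fibre of the restriction functor $\A\CC\to\X\CC$ at $F$. A \emph{functorial verification} of the \emph{sequent} $\alpha\vdash\beta$ for $F$ is a right inverse of the restriction functor $\B^{\beta\alpha}_F\CC\to\A^\alpha_F\CC$.

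We say that $\alpha$ is \emph{stable for} a small category $\CC$ if the following holds for every $\beta$ and every $F\in\X\CC$: when $\alpha\vdash\beta$ has a functorial verification for $F$, it has one for the $\X$-structure $\y F$ in $\Pro(\CC)$.

\subsection{The index}

We call $\alpha\colon\X\to\A$ \emph{unconditional} if all convergence conditions of $\A$, and all but finitely many of its commutativity conditions, belong to $\X$. Let $\AA$ be the category presented by the graph and the commutativity conditions of $\A$. An object of $\A^\alpha_F\CC$ is then just a functor $\AA\to\CC$ which agrees with $F$ on $\X$.

A morphism of $\AA$ is \emph{outer} if it does not factor through any object of $\X$. The \emph{index} of an unconditional inclusion is the number of outer morphisms. The name is borrowed from the Rees index of semigroup theory. When we say that $\alpha$ is \emph{of finite index}, it is understood to be unconditional.

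The inclusions called `unconditional of finite kind' in~\cite{JJ} are unconditional with $\AA$ finite, so they are of finite index. On the other hand, if $\X$ is a single object $X$ and $\A$ is the graph $X\rightleftarrows A$ without conditions, then $\AA$ is infinite and the index is $1$.

\subsection{Admissibility}

An inclusion is \emph{admissible for} $\CC$ if it is an inclusion of finite index followed by finitely many extensions of the following kinds. All objects and arrows adjoined are new and pairwise distinct.
\begin{enumerate}
\item[(E1)] Adjoin an arrow, with a condition equating it to an existing path. Alternatively, given a (co)limit condition and a (co)cone on the same diagram whose commutativity is among the conditions, adjoin the induced arrow with its defining equations.
\item[(E2)] Adjoin a limit cone or a colimit cocone on an existing finite diagram. This is allowed when $\CC$ has all limits, respectively colimits, of that shape.
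\item[(E3)] Given an object $M$ and arrows $f_k\colon L_k\to M$ for $1\leqslant k\leqslant n$, where $n\geqslant0$, adjoin an object $N$, arrows $h\colon N\to M$ and $g_k\colon L_k\to N$, and the conditions $hg_k=f_k$.
\item[(E4)] Proceed as in (E3), and also require $h$ to be a monomorphism, by means of an identity arrow on $N$ and a pullback condition. This is allowed when every morphism of $\CC$ factors as a regular epimorphism followed by a monomorphism.
\end{enumerate}

\section{The stability theorem}

Our main result contains \cite[Theorem~2.2]{JJ}.

\begin{theorem}\label{main}
Let $\CC$ be a small category with pullbacks. Every subsketch inclusion which is admissible for $\CC$ is stable for $\CC$. Moreover, the functorial verification for $\y F$ can be chosen to extend the given one for $F$.
\end{theorem}

The next three theorems measure its hypotheses.

\begin{theorem}\label{index}
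For an unconditional inclusion $\alpha$, the following statements are equivalent:
\begin{enumerate}[(i)]
\item $\alpha$ is of finite index;
\item $\alpha$ is stable for every small category with pullbacks;
\item $\alpha$ is stable for every small finitely complete category.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nolimits}
An unconditional inclusion $\alpha\colon\varnothing\to\A$ is stable for every small category if and only if every endomorphism in $\AA$ is an identity.
\end{theorem}

For a class $\Phi$ of finite categories, call a category \emph{$\Phi$-complete} if its idempotents split and it has limits of all shapes in $\Phi$. Recall that splitting idempotents does not change the pro-completion. Let $\alpha_2$ be the inclusion of $\varnothing$ in the underlying sketch of the two-element group. Its structures are involutions, and it is unconditional of finite kind.

\begin{theorem}\label{limits}
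For a class $\Phi$ of finite categories, the following statements are equivalent:
\begin{enumerate}[(i)]
\item every $\Phi$-complete category has pullbacks;
\item every inclusion of finite index is stable for every small $\Phi$-complete category;
\item $\alpha_2$ is stable for every small $\Phi$-complete category.
\end{enumerate}
\end{theorem}

The proof will show in particular that finite products do not suffice, and that equalizers together with a terminal object do not suffice either. Finally, we decide the cases listed in \cite[\S6.6]{JJ}.

\begin{theorem}\label{five}
\leavevmode
\begin{enumerate}[(a)]
\item The pro-completion of a small regular protomodular category is regular protomodular.
\item There is a small pointed finitely complete protomodular (hence Mal'tsev) category whose pro-completion is not Mal'tsev (hence not protomodular).
\item There is a small semi-abelian strongly protomodular category whose pro-completion is not strongly protomodular.
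\item There is a small Barr-exact Gumm category whose pro-completion is not a Gumm category.
\end{enumerate}
\end{theorem}

The example for (b) shows more: no non-degenerate matrix property of finitely complete categories is stable (Theorem~\ref{matrix}).

\section{Preliminaries for the proof of the stability theorem}\label{prelim}

\subsection{Ind-completions}

We have $\Pro(\CC)=\Ind(\CC^\op)^\op$, sequents can be dualized \cite[\S1.8]{JJ}, and the index is self-dual. \emph{In Sections~\ref{prelim}--\ref{necessity} we prove the dual statements}, which concern ind-completions and pushouts. We do not distinguish small categories from essentially small ones.

We regard $\Ind(\CC)$ as the category of those presheaves on $\CC$ which are filtered colimits of representables, and $\CC$ as a full subcategory of it. The following facts hold for every small category $\CC$.
\begin{enumerate}
\item[(I1)] $\Ind(\CC)$ is the free completion of $\CC$ under filtered colimits. The objects of $\CC$ are finitely presentable in it, and every object is a directed colimit of them \cite[Expos\'e~I, \S8]{AGV}.
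\item[(I2)] The inclusion $\CC\to\Ind(\CC)$ preserves the finite limits and finite colimits which exist. In $\Ind(\CC)$, a filtered colimit of finite limit cones is a limit cone, and likewise for colimit cocones.
\item[(I3)] If $\JJ$ is a finite category without non-identity endomorphisms, every functor $\JJ\to\Ind(\CC)$ is a directed colimit of functors $\JJ\to\CC$. See \cite[Expos\'e~I, 8.8.5]{AGV}, \cite{Meyer} or \cite[Theorem~1.3]{Henry}.
\end{enumerate}
No completeness is needed in (I2). The functors $\hom(C,-)$ with $C\in\CC$ preserve and jointly reflect limits, and they preserve filtered colimits; this gives the assertions about limits. A filtered colimit of representables sends finite colimits of $\CC$ to limits, and colimits commute with colimits; this gives the other two.

By (I2), a structure in $\CC$ is also a structure in $\Ind(\CC)$, and structures in $\Ind(\CC)$ are closed under pointwise filtered colimits.

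\subsection{Coequalizers obtained from pushouts}

The following observation is standard (compare~\cite{Pare}).

\begin{lemma}\label{coeq}
In a category with pushouts, two morphisms $f,g\colon Y\to S$ have a coequalizer as soon as $fk=gk$ for some $k\colon Y_0\to Y$. In particular, idempotents split.
\end{lemma}

\begin{proof}
Take the pushout of $(f,g)\colon Y+_{Y_0}Y\to S$ and the codiagonal $Y+_{Y_0}Y\to Y$. For an idempotent $e$, apply this with $f=k=e$ and $g=1$.
\end{proof}

\subsection{Approximable structures}

Fix $\alpha\colon\X\to\A$ and $F\in\X\CC$, and put $\FF=\A^\alpha_F\Ind(\CC)$ and $\FF_0=\A^\alpha_F\CC$. The category $\FF$ has filtered colimits, computed pointwise. We call $G\in\FF$ \emph{approximable} if it is a filtered colimit of objects of $\FF_0$. The second part of the next lemma is the concluding argument of \cite[\S4]{JJ}, together with the coherence statement of \cite[\S5]{JJ}, in a form which needs no limits.

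\begin{lemma}\label{transfer}
Approximable structures are closed under filtered colimits. If all objects of $\FF$ are approximable, then every functorial verification of a sequent $\alpha\vdash\beta$ for $F$ in $\CC$ extends to one in $\Ind(\CC)$.
\end{lemma}

\begin{proof}
Let $K\in\FF_0$. As the graph of $\A$ is finite, $\FF(K,G)$ is a finite limit of singletons and of sets $\hom(K(A),G(B))$, naturally in $G$. So $K$ is finitely presentable in $\FF$. Hence the colimit functor $\Ind(\FF_0)\to\FF$, which preserves filtered colimits, is fully faithful. This proves the first assertion.

Under the hypothesis of the second assertion, this functor is an equivalence. A functorial verification, regarded as a functor $\FF_0\to\B\Ind(\CC)$, therefore extends to a functor $H\colon\FF\to\B\Ind(\CC)$ preserving filtered colimits. The two functors $\FF\to\A\Ind(\CC)$ given by $G\mapsto H(G)\circ\beta$ and $G\mapsto G$ preserve filtered colimits and agree on $\FF_0$. So there is a natural isomorphism between them which is the identity on $\FF_0$. Transport $H(G)$ along this isomorphism at the objects of $\A$, and along identities at the other objects of $\B$, as in \cite[Lemma~1.2]{JJ}. The result is a functorial verification extending the given one.
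\end{proof}

\section{Proof of the stability theorem}

\step{Outline of the proof}

Let $\CC$ be a small category with pushouts and let $F\in\X\CC$. By Lemma~\ref{transfer}, we must show that every $G\in\FF$ is approximable. In Steps~\ref{first}--\ref{last} we do so when $\alpha$ is of finite index. We approximate each outer morphism separately, and from these data we build graph morphisms $T_i$ using formal coproducts. We then impose the commutativity conditions. Finiteness of the index ensures that finitely many identifications suffice, and Lemma~\ref{coeq} shows that the quotients exist in $\CC$ for large $i$. The last two steps treat (E1)--(E4).

\step{Choice of paths}\label{first}

Let $U$ be the finite set of outer morphisms. Call an object $B$ \emph{outer} if $1_B\in U$, and \emph{inner} otherwise. The domain and the codomain of an outer morphism are outer. An inner object $B$ is a retract of an object of $\X$, and idempotents split in $\CC$. Replacing $G$ by an isomorphic object of $\FF$, we may thus assume that $G(B)\in\CC$ for every inner $B$.

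The word `arrow' will refer to the graph of $\A$. For each morphism $m$ of $\AA$ choose a path $\overline m$ representing it, subject to two requirements. If $B$ is outer, then $\overline{1_B}$ is empty. If $m\notin U$, then $\overline m$ passes through an object of $\X$; we write $m=v_mw_m$ for the factorization of $m$ at one such object.

Let $V$ be the finite set consisting of the morphisms represented by arrows from an inner object to an outer one, and of the morphisms $v_{au}$, where $u\in U$, $a$ is an arrow with outer codomain, and $au\notin U$. Each element of $V$ has inner domain and outer codomain.

Let $R$ be the finite set consisting of the commutativity conditions of $\A$ not in $\X$, and of the pairs of paths $(a\,\overline u,\overline{au})$, where $u\in U$ and $a$ is an arrow composable with $u$. We have $G(p)=G(q)$ for all $(p,q)\in R$.

\step{A first approximation}

Consider the graph with two objects $B^0,B^1$ for each outer $B$, and one edge $A^0\to B^1$ for each $u\colon A\to B$ in $U$. Sending this edge to $G(u)$ defines a diagram to which (I3) applies. We obtain a directed set $I$, directed systems $P_i(B)$ and $Q_i(B)$ in $\CC$, both with colimit $G(B)$, and morphisms
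$$u_i\colon P_i(A)\to Q_i(B)\qquad(u\colon A\to B\text{ in }U),$$
natural in $i$, with colimit $G(u)$. Write $\varepsilon$ for $(1_B)_i$ and $\kappa\colon Q_i(B)\to G(B)$ for the colimit injection. The colimit of $\varepsilon$ is the identity, so
\begin{equation}\label{kappa}
\kappa u_i=G(u)\kappa\varepsilon.
\end{equation}
For $v\colon Z\to B$ in $V$, the object $G(Z)$ is finitely presentable. After restricting $I$ to the elements above some index, we can therefore choose morphisms $v_i\colon G(Z)\to Q_i(B)$, natural in $i$, with $\kappa v_i=G(v)$.

\step{The graph morphisms $T_i$}

For inner $B$, put $T_i(B)=G(B)$, and let $\theta\colon T_i(B)\to G(B)$ be the identity. For outer $B$, put
$$T_i(B)=\coprod_{(u\colon A\to B)\in U}Q_i(A),$$
with injections $\iota_u$, and define $\theta$ by $\theta\iota_u=G(u)\kappa$. This coproduct is taken in presheaves and need not lie in $\Ind(\CC)$. For an arrow $a\colon B\to B'$, define $T_i(a)$ as follows:
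\begin{itemize}
\item if $B'$ is inner, $T_i(a)=G(a)\theta$;
\item if $B$ is inner and $B'$ is outer, $T_i(a)=\iota_{1_{B'}}a_i$;
\item if both are outer,
$$T_i(a)\iota_u=\begin{cases}\iota_{au}&\text{if }au\in U,\\ \iota_{1_{B'}}\,(v_{au})_i\,G(w_{au})\,\kappa&\text{if }au\notin U.\end{cases}$$
\end{itemize}
In each case $\theta T_i(a)=G(a)\theta$, and the construction is natural in $i$. It follows that
\begin{equation}\label{inner}
T_i(p)=G(p)\theta\quad\text{for every path $p$ ending at an inner object.}
\end{equation}
In particular, $T_i(\overline m)$ factors through $\theta$ whenever $m\notin U$.

\step{The identifications}

The \emph{basic pairs} at an outer object $B$ are the following parallel pairs with codomain $T_i(B)$:
\begin{enumerate}
\item[(B1)] $(\iota_u\varepsilon,\ \iota_{1_B}u_i)$, for $u\colon A\to B$ in $U$;
\item[(B2)] $(T_i(p),T_i(q))$, for $(p,q)\in R$ ending at $B$.
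\end{enumerate}
Let $E_i(B)$ be the family of all pairs $(T_i(\overline u)f,\ T_i(\overline u)g)$, where $u\colon A\to B$ is in $U$ and $(f,g)$ is basic at $A$. This family has a finite index set independent of $i$, and its members are natural in $i$. It contains the basic pairs at $B$, since $\overline{1_B}$ is empty. By~\eqref{kappa} and the choice of $R$, all its members are coequalized by $\theta$.

\step{The objects $K_i(B)$}\label{objects}

Let $B$ be outer. We claim that, for all large $i$, there is a morphism $\pi\colon T_i(B)\to K_i(B)$ with $K_i(B)\in\CC$ which is universal among morphisms to objects of $\Ind(\CC)$ coequalizing $E_i(B)$. We also claim that $\theta$ induces an isomorphism $\colim_iK_i(B)\cong G(B)$.

First consider only the pairs (B1) at $B$. A morphism out of $T_i(B)$ coequalizing them is a family of morphisms $t_u$ out of the summands such that $t_u\varepsilon=t_{1_B}u_i$. For $u=1_B$ this equation is trivial. So there is a universal such morphism $T_i(B)\to S_i$, where $S_i$ is obtained from $Q_i(B)$ by successive pushouts of $\varepsilon\colon P_i(A)\to Q_i(A)$ along $u_i$, one for each $u\neq1_B$. These pushouts exist in $\CC$ and remain pushouts in $\Ind(\CC)$. Since $\varepsilon$ becomes invertible in the colimit, $\theta$ induces an isomorphism $\colim_iS_i\cong G(B)$.

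Now compose each member of $E_i(B)$ with $T_i(B)\to S_i$, and restrict it to each summand of its domain. We get finitely many pairs $f_i,g_i\colon Y_i\to S_i$ in $\CC$, natural in $i$ and coequalized by $S_i\to G(B)$. Fix $i_0$. As the objects $Y_{i_0}$ are finitely presentable, $S_{i_0}\to S_i$ coequalizes all the pairs $(f_{i_0},g_{i_0})$ once $i$ is large. By naturality, $f_i$ and $g_i$ then have the same composite with $Y_{i_0}\to Y_i$. This remains true after composing them with any morphism out of $S_i$. Repeated use of Lemma~\ref{coeq} therefore gives a joint coequalizer $S_i\to K_i(B)$ in $\CC$, which has the required universal property by (I2). Finally, $\colim f_i=\colim g_i$ for each pair, so $\colim S_i\to\colim K_i(B)$ is invertible. This proves both claims.

From now on, $i$ is large enough for all outer objects. For inner $B$, put $K_i(B)=G(B)$ and $\pi=1$.

\step{The structures $K_i$}\label{last}

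We show that for each arrow $a\colon B\to B'$ there is a unique $K_i(a)$ with $K_i(a)\pi=\pi T_i(a)$. This is trivial if $B$ is inner. If $B$ is outer, we must check that $\pi T_i(a\,\overline u)$ coequalizes $(f,g)$ whenever $u\colon A\to B$ is in $U$ and $(f,g)$ is basic at $A$. For inner $B'$ this follows from~\eqref{inner}. For outer $B'$, the pair $(a\,\overline u,\overline{au})\in R$ gives a basic pair at $B'$, so
$$\pi T_i(a\,\overline u)=\pi T_i(\overline{au}).$$
If $au\in U$, the right-hand side coequalizes $(f,g)$ by the definition of $E_i(B')$. If $au\notin U$, it does so because it factors through $\theta$.

We have obtained a graph morphism $K_i\colon\A\to\CC$. It restricts to $F$, so it satisfies the conditions of $\X$. Any other condition of $\A$ is a pair $(p,q)\in R$. Then $\pi T_i(p)=\pi T_i(q)$, by (B2) or by~\eqref{inner}. Hence $K_i(p)\pi=K_i(q)\pi$, and the universal property of $\pi$ gives $K_i(p)=K_i(q)$. Thus $K_i\in\FF_0$.

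By the same universal property, the $K_i$ form a directed system in $\FF_0$, and $\theta$ induces a cocone from it to $G$. This cocone is a colimit by Step~\ref{objects}. So $G$ is approximable when $\alpha$ is of finite index.

\step{The extensions (E1) and (E2)}

Suppose now that $\A$ arises from a sketch $\A'$ by one extension, and that all extensions of $F$ to $\A'$ are approximable. Write the restriction of $G$ to $\A'$ as a directed colimit of extensions $K_i$ of $F$ in $\CC$.

For (E1) and (E2), each $K_i$ extends to an $\A$-structure in $\CC$, and the transition morphisms extend uniquely. By (I2), the colimit is an $\A$-structure with the same restriction to $\A'$ as $G$. It is therefore isomorphic to $G$ in $\FF$.

\step{The extensions (E3) and (E4)}

In the dual form, $\A'$ has arrows $f_k\colon M\to L_k$, and we adjoin $h\colon M\to N$ and $g_k\colon N\to L_k$ with $g_kh=f_k$. By (I3), $G(h)$ is a directed colimit of morphisms $h_j\colon M_j\to N_j$ of $\CC$.

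In the case (E4), $G(h)$ is an epimorphism, and we can arrange that each $h_j$ is one. Indeed, write $h_j=r_je_j$ with $e_j$ an epimorphism and $r_j$ a regular monomorphism. This factorization is functorial, and $r_j$ is the equalizer of its cokernel pair. By (I2), $\colim r_j$ is a regular monomorphism. It is also an epimorphism, because $G(h)$ is. So it is invertible, and we may replace $h_j$ by $e_j$.

Fix $j$. For large $i$, the morphism $M_j\to G(M)$ lifts to $K_i(M)$, and each $N_j\to G(N)\to G(L_k)$ lifts to $K_i(L_k)$. The lifts can be chosen naturally in $i$, and so that the two resulting morphisms $M_j\to K_i(L_k)$ agree for each $k$. Assigning the pushout $K_i(M)+_{M_j}N_j$ to $N$ then extends $K_i$ to an $\A$-structure in $\CC$. For (E4) we use here that pushouts of epimorphisms are epimorphisms.

The colimit over $i$ is an approximable structure $G_j$. It agrees with $G$ on $\A'$, and $G_j(N)=G(M)+_{M_j}N_j$. By the universal property of these pushouts, the $G_j$ form a directed system. Its colimit is $G$, since
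$$\colim_jG_j(N)=G(M)+_{G(M)}G(N)=G(N).$$
So $G$ is approximable by Lemma~\ref{transfer}. This completes the proof of Theorem~\ref{main}.

\section{Necessity of the hypotheses}\label{necessity}

We continue to work in the dual form.

\subsection{Proof of Theorem~\ref{index}}

Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that the index is infinite. Then some object $A$ is the domain of infinitely many outer morphisms.

Let $\CC$ be the finitely cocomplete category of finite join-semilattices with $0$. Then $\Ind(\CC)$ is equivalent to the category of all join-semilattices with $0$. Let $F$ be constant at the zero object. This is an $\X$-structure, whatever the conditions of $\X$ are.

We construct $\B$. For each object $B$ of $\A$, adjoin a product $B\times B$ with projections $p_1,p_2$, its diagonal $\delta$ and its symmetry $\sigma$. Adjoin also an arrow $\nabla\colon B\times B\to B$ with $\nabla\delta=1$ and $\nabla\sigma=\nabla$. In semilattices these equations force $\nabla$ to be the join: with $g(x)=\nabla(x,0)$, we get $\nabla(x,x')=g(x)\vee g(x')$ and then $g(x)=x$. An inequality $f\leqslant f'$ between parallel paths ending at $B$ can thus be imposed by adjoining an arrow $t$ with $p_1t=f$, $p_2t=f'$ and $\nabla t=f'$. Finally, adjoin arrows $c_B\colon A\to B$ for all objects $B$ of $\A$, and impose
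\begin{equation}\label{bound}
1_A\leqslant c_A,\qquad a\,c_B\leqslant c_{B'}\quad\text{for each arrow $a\colon B\to B'$ of $\A$.}
\end{equation}

Given $K\in\A^\alpha_F\CC$, let $c_B$ be the join of the morphisms $K(m)$ for $m\in\AA(A,B)$. It exists because there are only finitely many maps $K(A)\to K(B)$. It satisfies~\eqref{bound} and is natural in $K$. So we have a functorial verification in $\CC$.

Now let $G(B)$ be the semilattice of finite sets of outer morphisms $A\to B$. Let a morphism of $\AA$ act by composition, discarding the composites which are not outer. The morphisms which are not outer form a two-sided ideal, so $G$ is a functor. It is zero on $\X$. If $G$ extended to $\B$, then~\eqref{bound} and induction on the length of paths would give $G(m)\leqslant c_B$ for all $m\colon A\to B$. The finitely many finite sets $c_B(\{1_A\})$ would then contain all outer morphisms with domain $A$, which is impossible. \qed

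\subsection{Proof of Theorem~\ref{nolimits}}

If all endomorphisms in $\AA$ are identities, each morphism is represented by a path without repeated objects. So $\AA$ is finite, and we conclude by (I3) and Lemma~\ref{transfer}.

For the converse we use Henry's category $\AA^{(\omega)}$~\cite{Henry}. Its objects are the pairs $(A,n)$ with $A\in\AA$ and $n\in\NN$. For $n<m$, the morphisms $(A,n)\to(B,m)$ are the morphisms $A\to B$ of $\AA$, composed as in $\AA$. The only other morphisms are identities. Suppose that $e$ is a non-identity endomorphism in $\AA$, and let $\beta$ adjoin the condition $e=1$. Every $\A$-structure in $\AA^{(\omega)}$ satisfies it, so $\alpha\vdash\beta$ has a functorial verification there. On the other hand, the presheaf
$$G(B)\colon(A,n)\mapsto\AA(A,B)$$
is the colimit of the chain $(B,0)\to(B,1)\to\cdots$ labelled by $1_B$. This defines a faithful functor $G\colon\AA\to\Ind(\AA^{(\omega)})$, and so $G(e)\neq1$. \qed

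\subsection{Proof of Theorem~\ref{limits}}

Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For the remaining implication we use two test categories.

Let $\DD=\AA^{(\omega)}$, where $\AA$ is the two-element group. Its objects are the natural numbers, all its morphisms are monomorphisms, and all its endomorphisms are identities. Let $\CC_1$ be $\DD$ with a new strict initial object and a new strict terminal object $\top$. Let $\CC_2$ be the free completion of $\DD$ under finite coproducts, whose objects are finite families. In both $\Ind(\CC_1)$ and $\Ind(\CC_2)$, the construction above gives an object $L=\colim_nn$ with an involution $\sigma$, which exchanges the two morphisms $0\to L$.

Recall that an object is \emph{weakly terminal} if it receives a morphism from every object. A category \emph{has amalgamation} if every span in it can be completed to a commutative square.

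\begin{lemma}\label{tests}
Idempotents split in $\CC_1$ and in $\CC_2$, and stability of $\alpha_2$ under the ind-completion fails for both. Let $\JJ$ be a finite category.
\begin{enumerate}[(a)]
\item If $\JJ$ is empty or has a weakly terminal object, then $\CC_1$ has colimits of shape $\JJ$.
\item If $\JJ$ has amalgamation, then $\CC_2$ has colimits of shape $\JJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two distinct parallel morphisms of $\CC_1$ are coequalized only by the morphism to $\top$, so $\CC_1$ has coequalizers. Suppose that $t$ is weakly terminal in $\JJ$, and choose $r_x\colon x\to t$ with $r_t=1$. The colimit of $d\colon\JJ\to\CC_1$ is the joint coequalizer of the pairs $(d(r_{x'}f),d(r_x))$ for $f\colon x\to x'$ in $\JJ$.

(b) A diagram $\JJ\to\CC_2$ consists of a functor from $\JJ$ to finite sets and a functor $d$ from its category of elements to $\DD$. It suffices to show that $d$ has a colimit on each connected component, since the family of these colimits is then the colimit in $\CC_2$. Such a component is finite and connected and has amalgamation, so it has a weakly terminal object $t$. Given $f,g\colon x\to t$, there are endomorphisms $a,b$ of $t$ with $af=bg$. As $d(a)=d(b)=1$, we get $d(f)=d(g)$. These morphisms form a colimit cocone with vertex $d(t)$.

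Idempotents in $\CC_1$ are identities. In $\CC_2$ they split by (b), applied to the monoid $\{1,e\}$ with $e^2=e$.

Every involution in $\CC_1$ is an identity, whereas $\sigma\neq1$. In $\CC_2$, every involution has a coequalizer with the identity, by (b), and such coequalizers are functorial. If a morphism out of $L$ coequalized $\sigma$ and $1$, then by finite presentability some morphism of $\CC_2$ would coequalize the two morphisms $0\to1$ of $\DD$. This is impossible, since the morphisms of $\DD$ are monomorphisms.
\end{proof}

Assume (iii), where $\Phi$ is now a class of shapes of colimits. By Lemma~\ref{tests}, $\Phi$ contains a non-empty category $\JJ_1$ without a weakly terminal object, and a category $\JJ_2$ without amalgamation. Let $\EE$ be a category with split idempotents and with colimits of these two shapes. Given a span $A\leftarrow C\to B$ in $\EE$, let $\Sigma(Z)$ be the set of its completions to a commutative square with vertex $Z$. It suffices to show that $\Sigma$ is a retract of a representable functor.

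Let $\JJ$ be any finite connected category without a weakly terminal object. Its poset reflection has two distinct maximal elements. Send the objects over the first to $A$, those over the second to $B$, and all others to $C$. Send the morphisms to identities or to legs of the span. This defines $d\colon\JJ\to\EE$. A cocone on $d$ has a single component on $A$ and a single component on $B$. By connectedness, all its components restrict to the same morphism on $C$. So the functor of cocones on $d$ is $\Sigma$. If $\JJ_1$ is connected, we are done.

Otherwise, consider the diagram which is constant at an object $X$ on one component of $\JJ_1$, and at an object $Y$ on the others. Its functor of cocones has $\EE(X,-)\times\EE(Y,-)$ as a retract. So $\EE$ has binary coproducts. Choose a span in $\JJ_2$, with vertex $j$, which cannot be completed. The coslice $j/\JJ_2$ is finite and connected and has no weakly terminal object, so it carries a diagram $d$ as above. Define $d'\colon\JJ_2\to\EE$ by
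$$d'(x)=C+\coprod_{f\colon j\to x}d(f).$$
The functor of cocones on $d'$ is $\Sigma\times\EE(C,-)^r$, where $r$ is the number of components of $\JJ_2$. It is representable. It has $\Sigma$ as a retract, because taking the diagonal of a square gives a natural map $\Sigma\to\EE(C,-)$. \qed

\section{Mal'tsev, protomodular and Gumm categories}

We return to pro-completions and prove Theorem~\ref{five}. General background can be found in~\cite{BB}.

\subsection{Regular protomodular categories}

A finitely complete category is protomodular if and only if it has the following property~\cite[\S3.1]{BB}. Given $p\colon X\to Y$ with a section $s$, and given $v\colon Z\to Y$, a monomorphism $h\colon N\to X$ is invertible whenever both $s$ and the projection $X\times_YZ\to X$ factor through it.

Take $\X=\varnothing$. The arrows $p,s,v$ with the condition $ps=1$ present a finite category. Adjoin the pullback by (E2), and then $h$ by (E4). For a regular category $\CC$, the resulting $\alpha$ is admissible. Let $\beta$ adjoin the convergence condition which says that $h$ is invertible. As $\beta$ adds no objects or arrows, a functorial verification exists exactly when every $\A$-structure satisfies this condition. By Theorem~\ref{main}, protomodularity passes from $\CC$ to $\Pro(\CC)$. Regularity does so by~\cite{Barr}. This proves Theorem~\ref{five}(a).

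\subsection{Matrix properties}

Consider a matrix with $k\geqslant1$ rows, $m$ left columns and one right column. Its entries are variables or, when it is applied to pointed categories, the constant $0$. A finitely complete category has the associated \emph{matrix property}~\cite{Jan} if the following holds for each relation $T\rightarrowtail X^k$ and each interpretation of the variables as morphisms $N\to X$: when the left columns factor through $T$, so does the right column.

Call the property \emph{non-degenerate} if the right column is neither zero nor one of the left columns, and some category which is not a preorder has the property. Being Mal'tsev, majority, unital, strongly unital and subtractive are examples.

\begin{theorem}\label{matrix}
There is a small pointed finitely complete protomodular category $\CC$ which has every non-degenerate matrix property, while $\Pro(\CC)$ has none.
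\end{theorem}

\begin{proof}
\emph{The category.} We define $\DD=\CC^\op$. An object $P$ consists of a finite pointed set $V$ and a finite set $W$ of \emph{witnesses}. Each witness $w$ has a \emph{level} $\lambda(w)\in\NN$ and a finite \emph{tuple} $\tau(w)$ of elements of $V$. Let $P^{>n}$ consist of the tuples of the witnesses of level greater than $n$, together with all tuples $(\ast,\dots,\ast)$.

A morphism $P\to P'$ is a pair of pointed maps $f\colon V\to V'$ and $\varphi\colon W_+\to W'_+$, where $+$ adds a base point, such that each $w\in W$ satisfies one of the following:
\begin{itemize}
\item $\varphi(w)$ is a witness with level $\lambda(w)$ and tuple $f\tau(w)$;
\item $\varphi(w)=\ast$ and $f\tau(w)\in P'^{>\lambda(w)}$; we then say that $w$ is \emph{erased}.
\end{itemize}
It follows that $f(P^{>n})\subseteq P'^{>n}$ for all $n$, so morphisms compose. The object with $V=\{\ast\}$ and $W=\varnothing$ is a zero object. A morphism is invertible if $f$ and $\varphi$ are bijective.

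Given $P_1\leftarrow P_0\to P_2$, form the pushouts $V$ and $W_+$ of the underlying pointed sets. The witnesses in a class other than the base point have a common level and a common tuple in $V$. This defines an object $P$. We must check that, if a witness $x$ of $P_1$ or $P_2$ of level $n$ is sent to the base point, then the image $t$ of its tuple lies in $P^{>n}$. As only finitely many levels occur, we may use downward induction on $n$. The induction hypothesis shows that $P_1^{>n}$ and $P_2^{>n}$ are mapped into $P^{>n}$. Take a shortest chain of generating identifications from $x$ to the base point. All witnesses in it have level $n$, and their tuples have image $t$. Its last link comes from a witness of $P_0$ of level $n$ which is erased in some $P_j$. So $t$ lies in the image of $P_j^{>n}$, as required. Thus the maps $P_j\to P$ are morphisms. Every witness of $P$ comes from $P_1$ or $P_2$, so the pointed maps induced by a cocone also form a morphism. Hence $P$ is the pushout.

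\emph{Properties of $\CC$.} We have shown that $\CC$ is pointed and finitely complete. Let $|P|$ be the set of pointed maps $V\vee W_+\to\{0,1\}$, where $0$ is the base point. The functor $|-|$ on $\CC$ preserves finite limits and reflects isomorphisms. Any operation on $\{0,1\}$ which preserves $0$ acts naturally on the sets $|P|$. Using addition modulo $2$, we obtain a conservative finite limit preserving functor to abelian groups. So $\CC$ is protomodular.

Now take a non-degenerate matrix property. There is an operation $p\colon\{0,1\}^m\to\{0,1\}$ which sends the left part of each row to its right entry, under every assignment of values to the variables. For matrices of variables this is known from~\cite{HJJ}; we include the argument. Choose distinct $f_0,f_1\colon N\to X$ in a category with the property, with $f_0=0$ in the pointed case. Suppose that rows $i$ and $i'$, under assignments $s$ and $s'$, have the same left part. Consider the $k$-ary relation on $X^2$ which equates the first coordinate of the $i$-th entry with the second coordinate of the $i'$-th entry. Interpret each variable $x$ as $(f_{s(x)},f_{s'(x)})$. The left columns lie in the relation, so the right column does too. Thus the two right entries agree, and $p$ exists. The zero assignment shows that $p$ preserves $0$.

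For a relation $T$ in $\CC$, the relation $|T|$ is closed under $p$, so it satisfies the implication in the matrix property. This implication asserts that a certain morphism between finite limits is invertible. It is therefore reflected by $|-|$, and $\CC$ has the property.

\emph{The pro-completion.} We compute in $\Ind(\DD)=\Pro(\CC)^\op$. Let $X$ be the object with $V=\{\ast,x\}$ and no witnesses. Let $T_n$ have $V=\{\ast,x_1,\dots,x_k\}$ and a single witness, with level $n$ and tuple $(x_1,\dots,x_k)$. Erasing this witness defines $T_n\to T_{n+1}$. Put $T=\colim_nT_n$. The elements $x_1,\dots,x_k$ give $k$ morphisms $X\to T$.

Write $t_n(P)=P^{>n}\cap V^k$. A morphism $T_n\to P$ is either a witness of level $n$ whose tuple has length $k$, or an element of $t_n(P)$. Restriction along $T_n\to T_{n+1}$ sends each morphism $T_{n+1}\to P$ to its tuple, in $t_n(P)$. So for a filtered colimit $N=\colim_iP_i$ of objects of $\DD$,
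$$\hom(T,N)=\lim\nolimits_n\colim_i\DD(T_n,P_i)=\bigcap_n\colim_it_n(P_i)\subseteq\hom(X,N)^k.$$
In particular, $T\to X^k$ is a monomorphism in $\Pro(\CC)$.

Let $V$ consist of the variables of the matrix and the base point $0$. Let $\rho\subseteq V^k$ consist of the left columns and the zero column. For $i\in\NN$, let $P_i$ have pointed set $V$ and one witness of level $i$ for each tuple in $\rho$. Let $P_i\to P_{i+1}$ erase all witnesses. For $N=\colim_iP_i$ we find $\hom(X,N)=V$ and $\hom(T,N)=\rho$. The right column is not in $\rho$, so $\Pro(\CC)$ does not have the property.
\end{proof}

This contains Theorem~\ref{five}(b).

\subsection{Strongly protomodular categories}

A \emph{point} over $Y$ is a split epimorphism onto $Y$ with a chosen section. A finitely complete protomodular category is \emph{strongly protomodular}~\cite{Bourn} if the change-of-base functors between its categories of points reflect normal monomorphisms. Here a subobject is normal if it is a class of an internal equivalence relation; kernels are examples. A different discrepancy between algebras and pro-algebras, concerning actions of Lie algebras, was found by Voronetsky~\cite{Vor}.

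Let $\CC$ be the semi-abelian category of countable, not necessarily associative or unital, algebras over the two-element field. Consider a point $X\rightleftarrows Y$ with kernel $K$, so that $X=K\oplus Y$ as a vector space. A subpoint $M$ is normal exactly when $M\cap K$ is an ideal of $X$. If some pullback of $M$ is normal, then $M\cap K$ is an ideal of $K$. It is also closed under multiplication by $Y$ on both sides, since $M$ is a subalgebra containing $Y$. So it is an ideal of $X$. Hence $\CC$ is strongly protomodular.

Let $X$ have basis $y,k,e_0,e_1,\dots$, with
$$k\,e_j=e_{j-1}\quad(j\text{ odd}),\qquad y\,e_j=e_{j-1}\quad(j>0\text{ even}),$$
and with all other products of basis elements equal to $0$. It is a point over $Y=\langle y\rangle$, with kernel $K=\langle k,e_0,e_1,\dots\rangle$. Let $N_j$ be the span of the $e_l$ with $l\geqslant j$. For even $j$, $N_j$ is an ideal of $K$. For odd $j$, $N_j\oplus Y$ is a subalgebra of $X$.

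In $\Pro(\CC)$, consider the subpoint $M=\lim_{j\text{ odd}}(N_j\oplus Y)$ of $X$. Its pullback along $0\to Y$ is the subobject $N=\lim_jN_j$ of $K$. This is the kernel of $K\to\lim_{j\text{ even}}K/N_j$, so it is normal.

Suppose that $M$ is normal in the category of points over $Y$. Then $N$ is the class of $0$ for an equivalence relation $(r_1,r_2)\colon E\to X\times X$ in $\Pro(\CC)$. Write this morphism as a cofiltered limit of morphisms $E_i\to X\times X$ of $\CC$. Let $Z_i$ be the kernel of $r_1$ on $E_i$, mapped to $X$ by $r_2$. Then $\lim_iZ_i\cong\lim_jN_j$ over $X$. It follows that $r_2(Z_i)\subseteq N_1$ for some $i$, and then that $N_j\subseteq r_2(Z_i)$ for some $j$. The image of $E_i$ is a subalgebra of $X\times X$ containing the diagonal, so $r_2(Z_i)$ is an ideal of $X$. But an ideal containing $e_j$ contains $e_0$, and $e_0\notin N_1$. This contradiction proves Theorem~\ref{five}(c).

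\subsection{Gumm categories}

A finitely complete category is a \emph{Gumm category}~\cite{BG} if it satisfies the Shifting Lemma. This says that, for equivalence relations $R,S,T$ on an object with $R\wedge S\leqslant T\leqslant S$, and for generalized elements,
$$xRx',\quad yRy',\quad x'Sy',\quad xTy\qquad\Longrightarrow\qquad x'Ty'.$$
Our example uses a relation of infinitesimal closeness. Such equivalence relations are familiar in model theory; see~\cite{Chan} for their connection with pro-completions.

For $n\in\NN$, let $\CC_n$ be the category of finite, possibly empty, algebras with one near-unanimity operation of arity $2^n+2$. Thus the operation takes the value $a$ whenever all its arguments but at most one are $a$. The corresponding variety is congruence distributive~\cite{Mit}, so it satisfies the Shifting Lemma~\cite{Gumm}. Hence $\CC=\prod_n\CC_n$ is a Barr-exact Gumm category.

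Equip $A_n=\{0,1,\dots,2^n\}$ with the operation
$$h(x)=\max\bigl(\{0\}\cup\{t\geqslant1\mid\text{at least $t+1$ entries of $x$ are}\geqslant t\}\bigr).$$
It is a near-unanimity operation, and it has two further properties. First, $h(x)=0$ exactly when $x$ has at most one non-zero entry. Second, if $x$ and $x'$ differ by at most $1$ in all positions but at most one, then $|h(x)-h(x')|\leqslant1$. Indeed, if $t\geqslant2$ and $t+1$ entries of $x$ are $\geqslant t$, then $t$ entries of $x'$ are $\geqslant t-1$.

For $r\geqslant1$, define a relation $\Gamma_n(r)$ on $A_n^2$ by
$$(a,b)\,\Gamma_n(r)\,(a',b')\iff b=b'\ \text{ and }\ \bigl(b\neq0\text{ or }|a-a'|\leqslant r\bigr).$$
The two properties show that $\Gamma_n(1)$ is a subalgebra. So is its $r$-fold composite $\Gamma_n(r)$.

For $j\geqslant1$, define objects $A^{(j)}$, $T^{(j)}$ and $Z^{(j)}$ of $\CC$. Their components are empty for $n<j$. For $n\geqslant j$ they are $A_n$, $\Gamma_n(2^{n-j})$ and the one-element algebra, respectively. These are decreasing sequences; let $A$, $T$ and $Z$ be their limits in $\Pro(\CC)$. Then $T$ is a reflexive and symmetric relation on $A^2$. It is transitive because $T^{(j+1)}\circ T^{(j+1)}\subseteq T^{(j)}$. Let $R$ and $S$ be the kernel pairs of the first and second projections of $A^2$, so that $R\wedge S\leqslant T\leqslant S$.

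The elements $0$ and $2^n$ of $A_n$ define morphisms $0,\mu\colon Z\to A$, and $(0,\mu)\,T\,(\mu,\mu)$. The Shifting Lemma would give $(0,0)\,T\,(\mu,0)$. For some $j$, the corresponding morphism on $Z^{(j)}$ would then factor through $T^{(1)}$. This means that $2^n\leqslant2^{n-1}$ for all $n\geqslant j$, which is false. This proves Theorem~\ref{five}(d).

\section{Concluding remarks}

\subsection{The uniformity lemma}

For $\X=\varnothing$, the proof of Theorem~\ref{main} shows that $\Pro(\CC^\AA)\to\Pro(\CC)^\AA$ is an equivalence for every finite category $\AA$ and every small category $\CC$ with pullbacks. By Lemma~\ref{transfer} and Theorem~\ref{limits}, this holds for all finite $\AA$ and all small $\Phi$-complete categories exactly when $\Phi$-completeness implies the existence of pullbacks.

\subsection{What remains open}

Theorem~\ref{index} classifies the stable premises among the unconditional ones. For premises with new convergence conditions, admissibility is only a sufficient condition, and we have no classification. Likewise, for categories with no limits assumed, Theorem~\ref{nolimits} covers only the case $\X=\varnothing$, which is that of properties of the category itself. We do not know the corresponding criterion in the presence of parameters.

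\end{document}
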